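\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Leb}{{\mathrm{Leb}}}
\newcommand{\LP}{{\mathrm{LP}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hper}{H^{\mathrm{per}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Thin Spectra for Limit-Periodic Operators]{A Short Proof of Generic Zero Measure Spectrum for Limit-Periodic Continuum Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of a theorem of Damanik, Fillman, and Lukic: a generic limit-periodic Schr\"odinger operator on the line has, at every positive coupling, purely singular continuous spectrum supported on a Cantor set of zero Lebesgue measure. The same argument shows that the spectrum generically has Hausdorff dimension zero. Gaps are opened by an explicit formula, and the spectrum is located by cutting off a Floquet solution where it is small.
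\end{abstract}

\maketitle

\textbf{MSC2020 Subject Class:} 34L40

\section{Introduction}

By a \emph{potential} we mean a bounded continuous function $V:\R\to\R$. It defines a self-adjoint operator
\[
H_V\phi=-\phi''+V\phi
\]
in $L^2(\R)$. We write $\LP$ for the closure of the set of periodic potentials in the norm $\|\cdot\|_\infty$. This is a complete metric space, whose elements are called \emph{limit-periodic}. Cantor spectrum in this class goes back to Avron--Simon \cite{AS81} and Moser \cite{M81}. The purpose of this paper is to give a short proof of the following theorem of Damanik, Fillman, and Lukic \cite[Theorem~1.1]{DFL}.

\begin{theorem}\label{t:main}
For every $V$ in a residual set $\mathcal C\subseteq\LP$ and every $\lambda>0$, the spectrum of $H_{\lambda V}$ is perfect and has Lebesgue measure zero, and all spectral measures of $H_{\lambda V}$ are purely singular continuous.
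\end{theorem}

The size of the spectrum is controlled by the next statement. Its case $\alpha=1$ is \cite[Theorem~1.2]{DFL}, since a compact set has measure less than $\delta$ exactly when it has a finite cover by open intervals of total length less than $\delta$.

\begin{theorem}\label{t:opendense}
Let $\alpha,R,\delta>0$ and $\Lambda>1$. Let $U^\alpha_{R,\delta,\Lambda}$ consist of those $V\in\LP$ such that, for each $\lambda\in[\Lambda^{-1},\Lambda]$, the set $\sigma(H_{\lambda V})\cap[-R,R]$ has a finite cover by open intervals $J_i$ with $\sum_i|J_i|^\alpha<\delta$. Then $U^\alpha_{R,\delta,\Lambda}$ is open and dense in $\LP$.
\end{theorem}

Because $\alpha$ is arbitrary, no further construction is needed to reach dimension zero. We thus obtain \cite[Theorem~1.3]{DFL} as well, with a residual set in place of a dense one.

\begin{theorem}\label{t:dim}
The set $\mathcal C$ in Theorem~\ref{t:main} can be chosen so that $\sigma(H_{\lambda V})$ has Hausdorff dimension zero for all $V\in\mathcal C$ and $\lambda>0$.
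\end{theorem}

Let us compare our argument with earlier ones. The overall plan is due to Avila \cite{A09}, who treated discrete operators, and we keep it. Near a given periodic potential, one finds finitely many others whose gaps cover an energy window. One then concatenates long stretches of them and shows that the result has thin spectrum. We simplify both steps.

In \cite{DFL}, gaps are produced by appealing to Simon's theorem that all gaps are generically open \cite{S76} and then translating them. Eichinger, Fillman, Gwaltney, and Luki\'c \cite{EFGL}, working with Dirac and CMV operators, instead treat one energy at a time and use compactness, an idea that we borrow. They open a gap by combining inverse spectral theory with the fact that two noncommuting elliptic matrices generate a semigroup containing a hyperbolic one. Fillman, Gradner, and Hendricks \cite{FGH} replace the inverse spectral input by analyticity, and obtain generic zero-dimensional spectrum for discrete and continuum word models; see also Fillman--Lim \cite{FL26}. Those methods allow constraints on the potential that we do not consider. In the present setting one can simply write down the perturbation: it is $4tuu'+t^2u^4$ plus a small constant, where $u$ is a periodic solution. The device of modulating a solution and reading off the potential is that of von Neumann and Wigner \cite{vNW}.

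For the second step, \cite{DFL} bounds the lengths of the bands through the density of states, using a formula for it in terms of M\"obius fixed points and estimates on the matrices that conjugate monodromies to rotations. We use none of these objects. The Cayley--Hamilton theorem shows that a Floquet solution is exponentially small in the middle of one of the stretches. Cutting it off there yields an approximate eigenfunction of a single operator with discrete spectrum. Decoupling by stretches on which the energy lies in a gap is an idea of Simon and Spencer \cite{SS} (see also \cite[Section~4]{LS}), and the Cayley--Hamilton identity is familiar from Gordon's lemma \cite{G76}. That lemma itself is not needed, as eigenvalues are excluded by a soft argument in the style of Simon's Wonderland theorem \cite{S95}.

\medskip

Section~\ref{sec:prep} states the two textbook facts from Floquet theory that we use and gives the gap-opening formula. Section~\ref{sec:cover} constructs periodic potentials with thin spectra. Theorems~\ref{t:opendense} and \ref{t:main} are proved in Section~\ref{sec:sc}, and Theorem~\ref{t:dim} in Section~\ref{sec:dim}.

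\section{Preparatory Work}\label{sec:prep}

\subsection{Floquet Theory}

Let $T>0$ be a period of the potential $V$, not necessarily the least one, and let $E\in\R$. The shift $\Phi:y\mapsto y(\cdot+T)$ acts on the two-dimensional space of solutions of
\begin{equation}\label{e:ode}
-y''+Vy=Ey.
\end{equation}
It preserves Wronskians, so its eigenvalues have the form $\mu,\mu^{-1}$. Its trace $D(E)=D_V(E;T)$ is real and depends continuously on $(V,E)$. The following facts can be found in \cite{E73} or \cite[Section~XIII.16]{RS}.
\begin{itemize}
\item[(F1)] $E\in\sigma(H_V)$ if and only if $|D(E)|\le2$. In that case, \eqref{e:ode} has a solution $\psi\not\equiv0$ with $\psi(x+T)=e^{i\theta}\psi(x)$, where $2\cos\theta=D(E)$.
\item[(F2)] $\sigma(H_V)$ is a union of compact intervals, each of which is mapped by $D$ homeomorphically onto $[-2,2]$.
\end{itemize}

The Cayley--Hamilton theorem for $\Phi^N$ reads $\Phi^N+\Phi^{-N}=\tr(\Phi^N)$. In other words, every solution of \eqref{e:ode} satisfies
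\begin{equation}\label{e:ch}
y(x+NT)+y(x-NT)=(\mu^N+\mu^{-N})\,y(x),\qquad N\ge1.
\end{equation}
If $|D(E)|\ge2\cosh\gamma$ with $\gamma>0$, then $\mu$ is real and $|\mu^N+\mu^{-N}|\ge e^{\gamma N}$.

\subsection{Opening a Gap at a Given Energy}

\begin{lemma}\label{l:gap}
Let $V$ be $T$-periodic, $E\in\R$, and $\varepsilon>0$. There is a potential $W$, having an integer multiple of $T$ as a period, such that $\|W-V\|_\infty<\varepsilon$ and $E\notin\sigma(H_W)$.
\end{lemma}

\begin{proof}
We may assume $E\in\sigma(H_V)$. By (F2), there is $E'$ with $|E-E'|<\varepsilon$ and $D(E')=2\cos(2\pi k/q)$ for some integers $k$ and $q\ge1$. The solution at energy $E'$ given by (F1) is $qT$-periodic. Taking its real or imaginary part, we get a real $qT$-periodic $u\not\equiv0$ with $u''=(V-E')u$. For $t>0$, put
\[
y(x)=u(x)\exp\Big(t\int_0^x u^2\Big),
\qquad
W=V+(E-E')+4tuu'+t^2u^4.
\]
Then $W$ is continuous and $qT$-periodic, and $\|W-V\|_\infty<\varepsilon$ for small $t$. Differentiating twice,
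\[
y''=\big(u''+4tu^2u'+t^2u^5\big)\exp\Big(t\int_0^x u^2\Big)=(W-E)y.
\]
Since $y(x+qT)=\mu y(x)$ with $\mu=\exp(t\int_0^{qT}u^2)>1$, we have $D_W(E;qT)=\mu+\mu^{-1}>2$. Now apply (F1).
\end{proof}

\section{Covering the Spectrum in Finite Energy Windows}\label{sec:cover}

\begin{lemma}\label{l:thin}
Let $V$ be periodic, $\varepsilon,R>0$, and $\Lambda>1$. There are $C,\gamma>0$ such that, for every large integer $N$, some periodic potential $\widetilde V$ with $\|\widetilde V-V\|_\infty<\varepsilon$ has the following property. For each $\lambda\in[\Lambda^{-1},\Lambda]$, the set $\sigma(H_{\lambda\widetilde V})\cap[-R,R]$ is covered by at most $CN$ open intervals of length $Ce^{-\gamma N}$.
\end{lemma}

\begin{proof}
Let $T$ be a period of $V$, and put
\[
K=[-R,R]\times[\Lambda^{-1},\Lambda],\qquad Q=R+\Lambda(\|V\|_\infty+\varepsilon).
\]
Given $(E,\lambda)\in K$, apply Lemma~\ref{l:gap} to $\lambda V$ with tolerance $\lambda\varepsilon$, and divide by $\lambda$. This gives $W$ with $\|W-V\|_\infty<\varepsilon$ and $E\notin\sigma(H_{\lambda W})$. The last condition is open in $(E,\lambda)$, so finitely many such potentials $W_1,\dots,W_m$ serve for all of $K$. Their periods are multiples of $T$, so they and $V$ have a common period $p\ge3$. By (F1), continuity, and compactness, there is $\gamma>0$ with
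\begin{equation}\label{e:hyp}
\max_{1\le j\le m}|D_{\lambda W_j}(E;p)|\ge2\cosh\gamma
\quad\text{for all }(E,\lambda)\in K.
\end{equation}

Put $S=Np$ and $L=3mS$. Divide $[0,L]$ into $m$ intervals of length $3S$, with midpoints $c_1,\dots,c_m$. Let $\eta_j:[0,L]\to[0,1]$ be continuous, supported in the interior of the $j$th interval, and equal to $1$ on $[c_j-S-1,c_j+S+1]$. Define
\[
\widetilde V=V+\sum_{j=1}^m\eta_j\,(W_j-V)\quad\text{on }[0,L],
\]
and extend it $L$-periodically. Then $\widetilde V$ is continuous and $\|\widetilde V-V\|_\infty<\varepsilon$.

Fix $\lambda\in[\Lambda^{-1},\Lambda]$, and let $\Hper$ be the self-adjoint operator $-d^2/dx^2+\lambda\widetilde V$ on the circle $\R/L\Z$. It has discrete spectrum.

\begin{claim}\label{c:near}
There is $C_1$, depending only on $Q$, such that if $e^{\gamma N}\ge4$, then
\[
\dist(E,\sigma(\Hper))\le C_1e^{-\gamma N}
\quad\text{for all }E\in\sigma(H_{\lambda\widetilde V})\cap[-R,R].
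\]
\end{claim}

\begin{proof}[Proof of Claim]
By (F1), there is a solution of $-\psi''+\lambda\widetilde V\psi=E\psi$ with $\psi(x+L)=e^{i\theta}\psi(x)$ and $\int_0^L|\psi|^2=1$. The functions $|\psi|$, $|\psi'|$, and $\overline\psi\psi'$ are $L$-periodic. In particular, integration by parts gives
\[
\int_0^L|\psi'|^2=\int_0^L(E-\lambda\widetilde V)|\psi|^2\le Q.
\]
Choose $j$ attaining the maximum in \eqref{e:hyp}, and write $c=c_j$ and $I=[c-1,c+1]$. On $[c-S-1,c+S+1]\subseteq[0,L]$, the function $\psi$ agrees with a solution for the $p$-periodic potential $\lambda W_j$. By \eqref{e:ch}, there is therefore a constant $\tau$ with $|\tau|\ge e^{\gamma N}$ and
\[
\tau\psi(x)=\psi(x+S)+\psi(x-S),\qquad x\in I.
\]
Taking $L^2(I)$ norms in this identity and in its derivative, we find
\begin{equation}\label{e:small}
\|\psi\|_{L^2(I)}\le2e^{-\gamma N},
\qquad
\|\psi'\|_{L^2(I)}\le2\sqrt Q\,e^{-\gamma N}.
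\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, supported in $(c,c+L)$, and equal to $1$ on $[c+1,c+L-1]$, with $|\chi'|$ and $|\chi''|$ bounded by an absolute constant $M$. Identify the circle with $[c,c+L]$. Then $\chi\psi$ lies in the domain of $\Hper$, and
\[
(\Hper-E)(\chi\psi)=-2\chi'\psi'-\chi''\psi.
\]
On the circle, $1-\chi$, $\chi'$, and $\chi''$ vanish outside $[c,c+1]\cup[c+L-1,c+L]$, which is $I$ modulo $L$. Hence \eqref{e:small} gives
\[
\|(\Hper-E)(\chi\psi)\|\le M(4\sqrt Q+2)e^{-\gamma N},
\qquad
\|\chi\psi\|\ge1-2e^{-\gamma N}\ge\tfrac12.
\]
The claim follows from the spectral theorem.
\end{proof}

Take $N$ so large that also $C_1e^{-\gamma N}\le1$. By Claim~\ref{c:near}, $\sigma(H_{\lambda\widetilde V})\cap[-R,R]$ is covered by the open intervals of radius $2C_1e^{-\gamma N}$ centered at those eigenvalues of $\Hper$ that are at most $R+1$. By the min-max principle and comparison with $-d^2/dx^2$ on the circle, the number of these eigenvalues is at most
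\[
\#\{k\in\Z:(2\pi k/L)^2\le Q+1\}\le1+\frac{L}{\pi}\sqrt{Q+1}.
\]
Since $L=3mpN$, and $m,p,Q$ do not depend on $N$ or $\lambda$, this proves the lemma.
\end{proof}

\begin{remark}
Lemma~\ref{l:thin} takes the place of \cite[Lemma~3.1]{DFL}. The point at which $\psi$ is cut depends on $E$, but the operator $\Hper$ does not. This is why the claim yields a cover directly, with no need to examine individual bands.
\end{remark}

\section{Singular Continuous Spectrum of Zero Measure}\label{sec:sc}

\begin{proof}[Proof of Theorem~\ref{t:opendense}]
Write $U=U^\alpha_{R,\delta,\Lambda}$. Periodic potentials are dense in $\LP$ and $CN(Ce^{-\gamma N})^\alpha\to0$, so Lemma~\ref{l:thin} shows that $U$ is dense.

Suppose that $V\in U$ is the limit of a sequence $V_k\in\LP\setminus U$. Choose $\lambda_k\in[\Lambda^{-1},\Lambda]$ for which $\sigma(H_{\lambda_kV_k})\cap[-R,R]$ has no cover of the required kind, and pass to a subsequence with $\lambda_k\to\lambda$. Take such a cover of $\sigma(H_{\lambda V})\cap[-R,R]$, with union $O$. The compact set $[-R,R]\setminus O$ has positive distance from $\sigma(H_{\lambda V})$. Since $\|\lambda_kV_k-\lambda V\|_\infty\to0$, it misses $\sigma(H_{\lambda_kV_k})$ for large $k$. The same cover then works for $\lambda_kV_k$, a contradiction. Thus $U$ is open.
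\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F_n$ be the set of $V\in\LP$ for which there are $\lambda\in[1/n,n]$, $E\in[-n,n]$, and a solution of $-y''+\lambda Vy=Ey$ with
\[
|y(0)|^2+|y'(0)|^2=1,\qquad\|y\|_{L^2(\R)}\le n.
\]
If $H_{\lambda V}$ has an eigenvalue for some $\lambda>0$, then $V\in F_n$ for all large $n$.

The set $F_n$ is closed. Indeed, let $V_k\in F_n$ converge to $V$. Along a subsequence, the corresponding $\lambda_k$, $E_k$, and $(y_k(0),y_k'(0))$ converge. The $y_k$ then converge locally uniformly to a solution $y$ of the limiting initial value problem, and $\|y\|_{L^2(\R)}\le n$ by Fatou's lemma.

Moreover, $F_n$ contains no periodic potential. If $V$ is $T$-periodic and $y$ is an $L^2$ solution, then the Fourier transform of \eqref{e:ch} with $N=1$ is
\[
\big(2\cos(T\xi)-D_{\lambda V}(E;T)\big)\,\widehat y(\xi)=0,
\]
which forces $y=0$. So $\LP\setminus F_n$ is open and dense. By Theorem~\ref{t:opendense} and Baire's theorem,
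\begin{equation}\label{e:C}
\mathcal C=\bigcap_{n\ge2}\Big(U^{1/n}_{n,\,1/n,\,n}\setminus F_n\Big)
\end{equation}
is a dense $G_\delta$ subset of $\LP$.

Let $V\in\mathcal C$ and $\lambda,R>0$. For all large $n$, the set $\sigma(H_{\lambda V})\cap[-R,R]$ has a cover by intervals $J_i$ with $\sum_i|J_i|^{1/n}<1/n$. In particular, $|J_i|<1$ for each $i$, so
\begin{equation}\label{e:sum}
\sum_i|J_i|^\alpha<1/n\quad\text{for every }\alpha\ge1/n.
\end{equation}
Taking $\alpha=1$ and letting $n\to\infty$ and then $R\to\infty$, we get $\Leb(\sigma(H_{\lambda V}))=0$. Since $H_{\lambda V}$ has no eigenvalues, its spectral measures are purely singular continuous. Finally, an isolated point of the spectrum would be an eigenvalue, so the spectrum is perfect.
\end{proof}

\section{Zero Hausdorff Dimension}\label{sec:dim}

Recall that a subset of $\R$ has Hausdorff dimension zero if and only if, for every $\alpha>0$, it has countable covers by intervals $J_i$ with $\sum_i|J_i|^\alpha$ arbitrarily small. This property is preserved by countable unions.

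\begin{proof}[Proof of Theorem~\ref{t:dim}]
Take $\mathcal C$ as in \eqref{e:C}, and let $V\in\mathcal C$ and $\lambda>0$. For fixed $\alpha,R>0$, the estimate \eqref{e:sum} holds for all large $n$. Hence $\sigma(H_{\lambda V})\cap[-R,R]$ has Hausdorff dimension zero for every $R$, and so does $\sigma(H_{\lambda V})$.
\end{proof}

\end{document}
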